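# The Sobolev stability time of the beam equation on irrational tori: lower and upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long solutions of the semilinear beam equation of size $\varepsilon$ in $H^{s+1}\times H^{s-1}$ keep size at most $2\varepsilon$. On almost every flat torus, in every dimension, this time is at least $\varepsilon^{-c\sqrt s}$. On almost every rectangular torus of dimension $d\ge2$, it is at most $\varepsilon^{-Cs}$ when $s$ is large and the leading term of the nonlinearity has odd degree. Thus stability for all polynomial times fails at fixed regularity. With a generic convolution potential, the lower bound improves to $\varepsilon^{-cs}$, so the two exponents have the same order.

## 1. Introduction

Let $\mathbb R^d/\mathcal L$ be a flat torus, with frequency lattice $\Lambda=\{\xi:\xi\cdot\mathcal L\subset2\pi\mathbb Z\}$. For the rectangular torus $\mathbb T^d_\nu=\prod_i\mathbb R/2\pi\nu_i\mathbb Z$ we have $\Lambda=\prod_i\nu_i^{-1}\mathbb Z$. We use normalized measure and write
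$$\psi=\sum_{\xi\in\Lambda}\psi_\xi e^{i\xi\cdot x},\qquad \|\psi\|_{H^s}^2=\sum_\xi\langle\xi\rangle^{2s}|\psi_\xi|^2,\qquad \langle\xi\rangle^2=1+|\xi|^2 .$$
Consider real solutions of
$$\partial_t^2\psi+\Delta^2\psi+\psi+f(\psi)=0,\tag{1}$$
where $f=F'$ and $F\in C^\infty(\mathbb R,\mathbb R)$ vanishes to order at least $n\ge3$ at $0$. Put
$$\mathcal N_s(t)=\|\psi(t)\|_{H^{s+1}}+\|\partial_t\psi(t)\|_{H^{s-1}} .$$
The **stability time** $T_s(\varepsilon)$ is the supremum of all $T$ such that every solution with $\mathcal N_s(0)\le\varepsilon$ exists on $[0,T]$ and satisfies $\mathcal N_s\le2\varepsilon$ there.

### Previous results

Bernier, Feola, Grébert and Iandoli [1] proved that for $d\geq 2$, almost every $\nu\in[1,2]^d$, all $s\ge s_0(n,d)$, all $\delta>0$ and small $\varepsilon$,
$$T_s(\varepsilon)\ge\varepsilon^{-\mathtt a+\delta},\qquad \mathtt a=(n-2)\Big(1+\frac3{d-1}\Big)+\mathbf 1_{n\text{ odd}}\,\frac{\max(4-d,0)}{d-1}.$$
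This exponent does not grow with $s$. The strongest later results known to me are the following.

* Bambusi, Feola and Montalto [2, Theorem 5.7] proved almost global stability for almost every flat metric: for each $r$ there is $s_r$ such that, for $s>s_r$, small solutions remain $O(\varepsilon)$ for times of order $\varepsilon^{-r}$. Bambusi, Feola, Langella and Monzani [3, Theorem 3.5] proved this for almost every mass on a class of manifolds containing all flat tori. These statements give no rate for $s_r$. Arbitrary compact manifolds are treated in [4], with a loss of derivatives.
* The best explicit Sobolev rate is one-dimensional. For almost every mass and analytic $f$, Feola and Massetti [5] obtained stability times $\varepsilon^{-cs^{1/3}}$.
* Yu and Li [6, 7] treat Gevrey and ultradifferentiable data. In [7] they also prove upper bounds in those classes, for specially constructed nonlocal equations on the circle.

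I know of no previous upper bound for $T_s(\varepsilon)$ on generic tori. It is not obvious that a polynomial one should exist: for certain Schrödinger equations, Bernier and Grébert [8] proved almost global stability at fixed $s$.

### New results

Set $\kappa=(d+3)(d^2+d+5)$ and, for $s>d$,
$$\mathsf a(s)=n-2+\frac14\left(\sqrt{n^2+\frac{4(n-2)(s-d)}{\kappa}}-n\right)>\frac12\sqrt{\frac{(n-2)(s-d)}{\kappa}} .$$

**Theorem 1 (lower bound).** Let $d\ge1$. For every lattice $\mathcal L_0$ and almost every $\lambda>0$, the following holds on $\mathbb R^d/\lambda\mathcal L_0$. For every $f$ as above, every $s>d$, every $\delta>0$ and all sufficiently small $\varepsilon$,
$$T_s(\varepsilon)\ge\varepsilon^{-\mathsf a(s)+\delta}.$$
The same holds on $\mathbb T_\nu^d$ for almost every $\nu$.

This replaces the bounded exponent of [1] by one of order $\sqrt s$, with the same bound $2\varepsilon$. For equation (1), it gives $s_r=O(r^2)$ in the results of [2, 3]. It also improves the power $s^{1/3}$ of [5] to $s^{1/2}$, and does so in every dimension.

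For the upper bound, let $d\ge2$ and $\alpha=\nu_2^2/\nu_1^2$. We assume
$$\inf_{q\in\mathbb N,\ q\ge1}q^{1+\delta}\operatorname{dist}(q\alpha,\mathbb Z)>0\quad\text{for every }\delta>0.\tag{D}$$
This holds for almost every $\nu$, by the Borel–Cantelli lemma. Put $\theta=\sqrt{1+\min(\alpha,1/\alpha)}>1$.

**Theorem 2 (upper bound).** Let $d\ge2$ and assume (D). Suppose that $n\ge4$ is even and $F^{(n)}(0)\ne0$. There is $c=c(\nu,f)>0$ with the following property. For all $s\ge\max(6,d+1)$, all $\delta>0$ and all sufficiently small $\varepsilon$, equation (1) on $\mathbb T^d_\nu$ has a smooth solution and a time $T_*$ with
$$\mathcal N_s(0)\le\varepsilon,\qquad \mathcal N_s(T_*)\ge c\,\theta^s\varepsilon,\qquad 0<T_*\le\varepsilon^{-(n-2)(s+4)-\delta}.$$
In particular, $T_s(\varepsilon)\le\varepsilon^{-(n-2)(s+4)-\delta}$ whenever $c\theta^s>2$.

For example, take $f(\psi)=\pm\psi^3$, $d\geq2$, almost any $\nu$, and any large $s$. Then for small $\varepsilon$,
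$$\varepsilon^{-c_d\sqrt s}\le T_s(\varepsilon)\le\varepsilon^{-2s-9}.$$
For odd $n$, the hypotheses of [1] allow $F=\psi^{n+1}$. So for no $n\geq 3$ and $d\ge2$ can the theorem of [1] hold with an exponent that grows faster than linearly in $s$.

Linear growth is attained once a generic potential is added. Consider
$$\partial_t^2\psi+\omega(D)^2\psi+f(\psi)=0,\qquad \omega_\xi=\sqrt{|\xi|^4+m_\xi},\qquad m_\xi=m_{-\xi}\in[1,\tfrac54].\tag{2}$$
Equation (1) is the case $m_\xi\equiv1$.

**Theorem 3 (sharp order).** Let $d,\nu,f$ be as in Theorem 2 and fix $h\ge0$. Let $m_\xi=1+\frac14\langle\xi\rangle^{-h}X_\xi$, where $X_\xi=X_{-\xi}$ are uniform on $[0,1]$ and otherwise independent. There is $c=c(d,h)>0$ such that, almost surely, the stability time of (2) satisfies
$$\varepsilon^{-c(n-2)s}\le T_s(\varepsilon)\le\varepsilon^{-(n-2)(s+5)}$$
for every large $s$ and all sufficiently small $\varepsilon$.

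For equation (1) itself, I do not close the gap between $\sqrt s$ and $s$. Also, Theorem 2 gives growth by the factor $c\theta^s$. It does not assert unbounded growth or blow-up.

### Method and credits

For Theorem 1, we truncate monomials according to the *product* of all their frequencies except the two largest. The number of relevant small divisors is then a fixed power of the cutoff, whatever the order of the normal form.

We combine this count with known tools: Bourgain's clusters [9, 10], introduced in this nonlinear setting in [2]; the grouping of nearby eigenvalues, as in [3, 4]; and a normal form that removes only monomials whose divisor exceeds a threshold, as in [8, 11]. Diophantine conditions of product type appear in [5, 12]. The paper [12] obtains a lower bound with exponent linear in $s$ for the one-dimensional Schrödinger equation with a convolution potential.

For Theorem 2, we use the amplitude of a spatially constant solution to tune a near resonance into an exact one. Diophantine approximation was used in a different way, for Schrödinger instability on irrational tori, in [13].

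Throughout, $p=n-2$. We freely use the algebra property of $H^s$ for $s>d/2$, Moser's composition estimates, and the resulting local existence theory.

## 2. A stability criterion

In this section we work with (2). Implicit constants in Sections 2 and 3 may depend on the equation and on $r,s,\tau$, but never on $K$ or $\varepsilon$.

A *tuple* of length $k\ge3$ is a list $J=((\xi_i,\sigma_i))_{i\le k}$ in $\Lambda\times\{\pm1\}$ with $\sum\sigma_i\xi_i=0$. When discussing a single tuple, we order it so that $|\xi_1|\ge\dots\ge|\xi_k|$. Then $\langle\xi_1\rangle\le k\langle\xi_2\rangle$. Put
$$\Omega(J)=\sum_i\sigma_i\omega_{\xi_i},\qquad P(J)=\prod_{i\ge3}\langle\xi_i\rangle .$$
For $K\in2^{\mathbb N}$ set
$$N=K^b,\qquad b=2+\frac{d(d+1)}2 .$$
Let $\mathcal J_r(K)$ be the set of tuples of length at most $r$ with $P(J)\le K$ and $|\xi_1|\le3N$. There are at most $K^{d+1}\big(\sum_\xi\langle\xi\rangle^{-d-1}\big)^{k-2}$ choices for $\xi_3,\dots,\xi_k$, and $\xi_2$ is determined by the signs and the other entries. Hence
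$$\#\mathcal J_r(K)\lesssim N^dK^{d+1}.\tag{3}$$
The exponents here do not depend on $r$.

**Definition.** Condition $\mathrm{NR}(r,\tau)$ holds if there is $C$ such that, for all large $K\in2^{\mathbb N}$, the set $\{\xi\in\Lambda:|\xi|\le3N\}$ has a partition into sets, called *shells*, with these properties:

* (a) $|\xi|^2$ and $\omega_\xi$ vary by at most $C/K$ on each shell.
* (b) Every $J\in\mathcal J_r(K)$ with $|\Omega(J)|<K^{-\tau}$ is *balanced*, meaning that $\sum_{i:\,\xi_i\in S}\sigma_i=0$ for each shell $S$.

**Proposition 4.** Assume $\mathrm{NR}(r,\tau)$ with $r\ge n$ and $\tau>0$. Let $s>d$ and
$$a<p+\frac12\min\Big\{\frac{p(s-d)}\tau,\ r+1-n\Big\}.$$
Then $T_s(\varepsilon)\ge\varepsilon^{-a}$ for all small $\varepsilon$.

### 2.1. Coordinates

Put $u_\xi=(\omega_\xi^{1/2}\psi_\xi+i\omega_\xi^{-1/2}\dot\psi_\xi)/\sqrt2$. Then $\psi=\psi[u]$ has coefficients $(u_\xi+\overline{u_{-\xi}})/\sqrt{2\omega_\xi}$, and (2) becomes
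$$\dot u=X_H(u):=-i\partial_{\bar u}H,\qquad H=H_2+\int F(\psi[u]),\qquad H_2=\sum_\xi\omega_\xi|u_\xi|^2 .$$
Write $\|u\|_s^2=\sum\langle\xi\rangle^{2s}|u_\xi|^2$. With $W^0_\xi=2\langle\xi\rangle^{2s-2}\omega_\xi$, set
$$E(u)=\sum_\xi W^0_\xi|u_\xi|^2=\sum_\xi\langle\xi\rangle^{2s-2}\big(\omega_\xi^2|\psi_\xi|^2+|\dot\psi_\xi|^2\big)\asymp\|u\|_s^2 .$$
Since $\frac45\omega_\xi^2\le\langle\xi\rangle^4\le2\omega_\xi^2$, we have
$$\tfrac45E\le\mathcal N_s^2\le3E.\tag{4}$$

### 2.2. An almost conserved weight

We first prove a version of Bourgain's cluster lemma with an explicit exponent.

**Lemma 5.** Let $M\ge1$. Suppose $\zeta_0,\dots,\zeta_L\in\Lambda$ satisfy $|\zeta_{i+1}-\zeta_i|\le M$ and $\big||\zeta_{i+1}|^2-|\zeta_i|^2\big|\le M^2$ for all $i$. Then $|\zeta_L-\zeta_0|\le C_\Lambda M^{b-1}$.

*Proof.* Let $V$ be the span of the steps $\zeta_{i+1}-\zeta_i$, let $\ell=\dim V$, and let $\Pi_V$ be the orthogonal projection. We show by induction on $\ell$ that
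$$|\Pi_V\zeta_i|\lesssim D_\ell:=M^{1+\ell(\ell+1)/2}\quad\text{for all }i.$$
This suffices, because $\zeta_L-\zeta_0\in V$. The case $\ell=0$ is trivial.

Fix $i$. Enlarge the subchain $\{\zeta_i\}$ one step at a time, and stop just before its steps would span $V$. The steps of the resulting subchain span a space $V'$ of dimension $\ell-1$. One of its endpoints $\zeta$ has a neighbour $\zeta+v$ in the chain with $v\notin V'$. Put $v'=v-\Pi_{V'}v$.

Any $\ell$ independent lattice vectors span a parallelepiped of volume $\gtrsim1$. Since $V'$ has a basis of steps, $|v'|\gtrsim M^{1-\ell}$. The hypotheses give $|\zeta\cdot v|\le M^2$. As $\zeta_i-\zeta\in V'$, the induction hypothesis yields
$$|\zeta_i\cdot v'|=|\zeta\cdot v'|\le M^2+M|\Pi_{V'}\zeta|\lesssim MD_{\ell-1}.$$
Therefore $|\Pi_V\zeta_i|\le|\Pi_{V'}\zeta_i|+|\zeta_i\cdot v'|/|v'|\lesssim M^\ell D_{\ell-1}=D_\ell$. ∎

**Lemma 6.** Assume $\mathrm{NR}(r,\tau)$. For large dyadic $K$ there are weights $W_\xi=W^0_\xi(1+O(1/K))$ such that every tuple of length at most $r$ with $|\Omega(J)|<K^{-\tau}$ satisfies
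$$\Big|\sum_i\sigma_iW_{\xi_i}\Big|\lesssim\langle\xi_1\rangle^s\langle\xi_2\rangle^s\Big(\frac{P(J)}K\Big)^{s-d}.\tag{5}$$

*Proof.* Call $\xi$ *low* if it lies in a shell that meets $\{|\xi|\le N\}$, and *high* otherwise. Low points satisfy $|\xi|\le N+1$, and high points satisfy $|\xi|>N$. Put $M=2rK$, and join two high points $\xi,\xi'$ if
$$|\xi-\xi'|\le M\quad\text{and}\quad\big||\xi|^2-|\xi'|^2\big|\le M^2 .$$
By Lemma 5, the connected components have diameter $O(N/K)$.

The low shells and these components partition $\Lambda$. On each part, $W^0$ varies by a factor $1+O(1/K)$. On each part, let $W$ be the minimum of $W^0$ there.

If $P(J)>K$, then (5) follows from $\langle\xi_1\rangle\lesssim\langle\xi_2\rangle$. Suppose $P(J)\le K$. Then $\xi_3,\dots,\xi_k$ have modulus at most $K$, so they are low. If $\xi_1$ and $\xi_2$ are also low, then $J$ is balanced and the left side of (5) vanishes.

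In the remaining case $|\xi_1|>N$ and $|\xi_2|\ge|\xi_1|-rK$. We must have $\sigma_1=-\sigma_2$, since otherwise $|\Omega(J)|\ge N^2-2rK^2>1$.

Both $\xi_1$ and $\xi_2$ are high. This is clear if $|\xi_1|>3N$. If $|\xi_1|\le3N$, then $J$ is balanced, so the shell of $\xi_1$ contains another entry, which can only be $\xi_2$. One of the two is high, hence both are.

Finally, $|\xi_1-\xi_2|\le rK$, and $|\Omega(J)|<1$ gives $\big||\xi_1|^2-|\xi_2|^2\big|\le5+2rK^2\le M^2$. Thus $W_{\xi_1}=W_{\xi_2}$. The left side of (5) is therefore $O(K^{2s})$, while the right side is $\gtrsim N^{2s}K^{-s}\ge K^{2s}$. ∎

### 2.3. Normal form

We now restrict $H$ to the modes $|\xi|\le L$. All constants will be independent of $L$, and all computations are finite dimensional.

Write $u_J=\prod_iu_{\xi_i}^{\sigma_i}$, where $u^{+1}=u$ and $u^{-1}=\bar u$. Let $\mathcal P_k$ be the space of real-valued polynomials $G=\sum_JG_Ju_J$, summed over tuples of length $k$, with symmetric coefficients. Put $[G]=\sup_J|G_J|$ and $\{G,G'\}=dG(X_{G'})$.

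For $G\in\mathcal P_k$ and $G'\in\mathcal P_l$ we have $\{G,G'\}\in\mathcal P_{k+l-2}$, and
$$[\{G,G'\}]\lesssim[G][G'],\qquad \|X_G(u)\|_s\lesssim[G]\|u\|_s^{k-1},\qquad \|DX_G(u)\|_{s\to s}\lesssim[G]\|u\|_s^{k-2}.\tag{6}$$
The first bound holds because the relation $\sum\sigma_i\xi_i=0$ determines the contracted frequency, given its sign. The other two are the algebra property. We also have
$$\Big\{\sum_\xi q_\xi|u_\xi|^2,\,u_J\Big\}=i\Big(\sum_j\sigma_jq_{\xi_j}\Big)u_J.\tag{7}$$

Let $0<\gamma\le1$ and $\beta=\gamma^{1/p}$. The variable $v=u/\beta$ evolves under the Hamiltonian
$$\beta^{-2}H(\beta v)=H_2(v)+\gamma G^0(v),\qquad G^0(v)=\beta^{-n}\int F(\beta\psi[v]).$$

**Lemma 7.** There is a symplectic map $\Phi$ such that $\Phi$ and $\Phi^{-1}$ are defined on a ball $\|v\|_s<c$, satisfy $\|\Phi^{\pm1}(v)-v\|_s\lesssim\|v\|_s^2$, and
$$(H_2+\gamma G^0)\circ\Phi=H_2+\gamma\Big(\sum_{k=n}^rZ_k+R\Big).$$
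Here $Z_k\in\mathcal P_k$ is supported on tuples with $|\Omega(J)|<\gamma$, $[Z_k]\lesssim1$, and $\|X_R(v)\|_s\lesssim\|v\|_s^r$. The radius and all constants are independent of $\gamma$ and $L$.

*Proof.* Call $G$ *admissible* if, on a ball of uniform radius, $G=\sum_{k=n}^rG_k+R$ with $G_k\in\mathcal P_k$, $[G_k]\lesssim1$ and $\|X_R(v)\|_s\lesssim\|v\|_s^r$. Taylor's formula and Moser's estimate show that $G^0$ is admissible.

Let $\chi\in\mathcal P_k$ with $n\le k\le r$ and $[\chi]\lesssim1$. By (6), its flow $\Phi^t$ exists for $|t|\le1$ on a ball of uniform radius. It moves $v$ by $O(\|v\|_s^2)$, and $(D\Phi^t)^{\pm1}$ are uniformly bounded. With $\operatorname{ad}=\{\cdot,\chi\}$,
$$G_l\circ\Phi^t=\sum_{j=0}^r\frac{t^j}{j!}\operatorname{ad}^jG_l+\int_0^t\frac{(t-t')^r}{r!}(\operatorname{ad}^{r+1}G_l)\circ\Phi^{t'}\,dt' .$$
Moreover, $X_{Q\circ\Phi^t}=(D\Phi^t)^{-1}X_Q\circ\Phi^t$ for every $Q$. Hence, if $G$ is admissible, so is $G\circ\Phi^t$ on a smaller ball, uniformly in $t$. Its terms of degree at most $k$ are those of $G$, because each bracket has degree at least $n+k-2>k$.

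Given an admissible $G$, let $G_k'$ be the part of $G_k$ supported on $|\Omega(J)|\ge\gamma$. Set $\chi_J=i\gamma(G_k)_J/\Omega(J)$ on these tuples, and $\chi_J=0$ on the others. Then $\chi\in\mathcal P_k$, $[\chi]\le[G_k]$, and $\{H_2,\chi\}=-\gamma G_k'$ by (7). So
$$(H_2+\gamma G)\circ\Phi^1=H_2+\gamma\Big(G\circ\Phi^1-\int_0^1G_k'\circ\Phi^t\,dt\Big).$$
The function in parentheses is admissible. Its term of degree $k$ is $G_k-G_k'$, and its lower terms are unchanged. Apply this step for $k=n,\dots,r$. ∎

### 2.4. Proof of Proposition 4

Choose a dyadic $K$ with $\gamma:=K^{-\tau}\asymp\varepsilon^{p/2}$, so that $\beta\asymp\varepsilon^{1/2}$. Let $Q(z)=\sum W_\xi|z_\xi|^2$, with $W$ from Lemma 6. By (5), (7) and Cauchy–Schwarz in the two largest frequencies,
$$|\{Q,Z_k\}(z)|\lesssim K^{d-s}\|z\|_s^2\Big(\sum_\xi\langle\xi\rangle^{s-d}|z_\xi|\Big)^{k-2}\lesssim K^{d-s}\|z\|_s^k .$$
Also $\{Q,H_2\}=0$ and $|\{Q,R\}(z)|\lesssim\|z\|_s^{r+1}$.

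Let $u$ solve the truncated system with $\mathcal N_s(0)\le\varepsilon$. By (4), $E(u(0))\le\frac54\varepsilon^2$. As long as $E(u)\le2\varepsilon^2$, the point $z=\Phi^{-1}(u/\beta)$ is defined and $\|z\|_s\lesssim\varepsilon/\beta\lesssim\varepsilon^{1/2}$. Moreover $\beta^2Q(z)=(1+o(1))E(u)$, and
$$\Big|\frac d{dt}\beta^2Q(z)\Big|\lesssim\beta^n\big(K^{d-s}\|z\|_s^n+\|z\|_s^{r+1}\big)\lesssim\varepsilon^{2+p}\Big(\varepsilon^{\frac{p(s-d)}{2\tau}}+\varepsilon^{\frac{r+1-n}2}\Big).$$
For $t\le\varepsilon^{-a}$ this gives $E(u(t))\le(\frac54+o(1))\varepsilon^2\le\frac43\varepsilon^2$. By continuity, this bound holds on all of $[0,\varepsilon^{-a}]$, uniformly in $L$.

The nonlinear vector field is Lipschitz on bounded sets for $\|\cdot\|_s$. By Gronwall's lemma, the truncated solutions converge as $L\to\infty$ to the true solution, on compact subintervals of its lifespan within $[0,\varepsilon^{-a}]$. The true solution therefore obeys the same bound, and so extends to $[0,\varepsilon^{-a}]$. Now (4) gives $\mathcal N_s\le2\varepsilon$. ∎

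## 3. Small divisors and the lower bounds

We use two standard facts.

* *The sublevel lemma.* If $l\ge1$ and $|g^{(l)}|\ge A$ on an interval, then the part of that interval where $|g|<t$ has measure at most $C_l(t/A)^{1/l}$.
* *Uniform finiteness.* In a semialgebraic family of subsets of $\mathbb R$, the number of connected components is uniformly bounded.

**Proposition 8.** For every $\mathcal L_0$ and almost every $\lambda>0$, equation (1) on $\mathbb R^d/\lambda\mathcal L_0$ satisfies $\mathrm{NR}(r,\kappa r)$ for all $r\ge3$.

*Proof.* After rescaling $\mathcal L_0$, it suffices to treat $\mu=\lambda^4\in[1,2]$. Fix $r$. Write $\xi=\eta/\lambda$, with $\eta$ in the frequency lattice of $\mathcal L_0$. Then $\omega_\xi=\mu^{-1/2}(\mu+|\eta|^4)^{1/2}$.

In the variables $\eta$, all tuples of $\mathcal J_r(K)$ satisfy $P\le2^rK$ and $|\eta_1|\le6N$. The set of tuples with these two properties is independent of $\mu$. As in (3), it has $O(N^dK^{d+1})$ elements.

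List the $O(N^d)$ values $|\eta|^2$ with $|\eta|\le6N$ in increasing order. Cut the list at every gap of length at least $N^{-d}K^{-1}$. This defines shells, independent of $\mu$, which satisfy (a).

Fix an unbalanced tuple from our set, and a shell $S$ with $\ell_S:=\sum_{\eta_i\in S}\sigma_i\ne0$. Put
$$g(\mu)=\sum_i\sigma_i(\mu+|\eta_i|^4)^{1/2}=\mu^{1/2}\,\Omega(J),\qquad y_i=(\mu+|\eta_i|^4)^{-1}\in(0,1].$$
Then $g^{(l)}(\mu)=c_l\sum_i\sigma_iy_i^{l-1/2}$, with constants $c_l\ne0$.

*A lower bound for some derivative.* Fix $\mu$. Suppose $\eta_i\in S$ and $\eta_j\notin S$, and let $x=\max(|\eta_i|^2,|\eta_j|^2)$. Then $1\lesssim x\lesssim N^2$, so
$$|y_i-y_j|=\big||\eta_i|^4-|\eta_j|^4\big|\,y_iy_j\gtrsim N^{-d}K^{-1}x^{-3}\gtrsim\varrho:=N^{-d-6}K^{-1}.$$
Also, every $y_i$ is $\gtrsim\varrho$. So there is a smooth cutoff $\chi$, supported in $\{y\gtrsim\varrho\}$, with $\chi(y_i)=\mathbf 1_S(\eta_i)$ and $|\chi^{(l)}|\lesssim\varrho^{-l}$. The function $\phi(y)=\sqrt y\,\chi(y)$ obeys the same derivative bounds on $[0,1]$.

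Let $q(y)=\sum_{l<r}q_ly^l$ be the Lagrange polynomial interpolating $\phi$ at the distinct points among the $y_i$. Divided differences of order $l$ are bounded by $\sup_{[0,1]}|\phi^{(l)}|$. Newton's interpolation formula thus gives $|q_l|\lesssim\varrho^{1-r}$. Since
$$\ell_S=\sum_i\sigma_iy_i^{-1/2}q(y_i)=\sum_{l<r}\frac{q_l}{c_l}\,g^{(l)}(\mu)$$
and $|\ell_S|\ge1$, we obtain
$$\max_{0\le l<r}|g^{(l)}(\mu)|\ge A:=c\varrho^{r-1}\qquad\text{for all }\mu\in[1,2].$$

*The measure estimate.* The sets $\{|g^{(l)}|\ge A\}$, $l<r$, cover $[1,2]$. By uniform finiteness, with $A$ and the $|\eta_i|^4$ as parameters, each is a union of $O(1)$ intervals. The sublevel lemma gives
$$\big|\{\mu\in[1,2]:|g(\mu)|<t\}\big|\lesssim(t/A)^{1/(r-1)}$$
for $t\le A$. For $t>A$ this bound is trivial.

Take $t=2K^{-\kappa r}$ and sum over the unbalanced tuples. Property (b) fails on a set of $\mu$ of measure
$$\lesssim N^dK^{d+1}\cdot K^{-\kappa}\varrho^{-1}=K^{b(2d+6)+d+2-\kappa}=K^{-1}.$$
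This is summable over dyadic $K$. The Borel–Cantelli lemma and a countable intersection over $r$ finish the proof. ∎

**Proof of Theorem 1.** Let $y>0$ solve $y(n+y)=p(s-d)/\kappa$, and take $r=n+\lfloor y\rfloor$. Then
$$r+1-n>y,\qquad \frac{p(s-d)}{\kappa r}\ge y,\qquad \mathsf a(s)=p+\frac y2 .$$
Propositions 4 and 8 give the first assertion.

For the second, index the frequencies of $\mathbb T^d_\nu$ by $\mathbb Z^d$. The set of $\nu\in(0,\infty)^d$ satisfying all the conditions $\mathrm{NR}(r,\kappa r)$ is Borel, because its definition involves only countably many choices. By Proposition 8 it has full measure on every ray. Hence it has full measure. ∎

**Proof of the lower bound in Theorem 3.** Take the shells to be the sets $\{\xi,-\xi\}$. If $J\in\mathcal J_r(K)$ is unbalanced on $\{\xi,-\xi\}$, then $\Omega(J)$ is monotone in $X_\xi$, and
$$\Big|\frac{\partial\Omega(J)}{\partial X_\xi}\Big|\ge\frac{\langle\xi\rangle^{-h}}{8\omega_\xi}\gtrsim N^{-h-2}.$$
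By (3), property (b) fails with probability $O(N^{d+h+2}K^{d+1-\tau})$. This is $O(1/K)$ for
$$\tau=b(d+h+2)+d+2,$$
which does not depend on $r$. So, almost surely, $\mathrm{NR}(r,\tau)$ holds for all $r$. Since $ps/(2\tau)<p+p(s-d)/(2\tau)$, Proposition 4 with $r$ large gives the lower bound with $c=1/(2\tau)$. ∎

## 4. The upper bound

We prove Theorem 2 for the more general equation (2). This also gives the upper bound in Theorem 3.

The auxiliary notation of Sections 2 and 3 is no longer in force. **In this section, implicit constants depend only on $\nu$ and $f$, and not on $s$**, unless marked with a subscript. All statements hold for $\varepsilon$ small depending on $s$ and $\delta$, and $o(1)$ refers to $\varepsilon\to0$. We have
$$f(y)=f_0y^{p+1}+O(y^{p+2}),\qquad f_0\ne0,\qquad p\ge2\text{ even}.$$

### Step 1. A spatially constant solution

Let $y_A$ solve $\ddot y+\omega_0^2y+f(y)=0$ with $y_A(0)=A$ and $\dot y_A(0)=0$, where $A\in[\varepsilon/4,\varepsilon/2]$. It conserves
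$$\mathcal E=\tfrac12\dot y^2+\tfrac12\omega_0^2y^2+F(y).$$
In the coordinates $y=R\cos\varphi$, $\dot y=-\omega_0R\sin\varphi$, its orbit is a closed curve $R=R_A(\varphi)=A(1+O(A^p))$. Its angle $\varphi_A(t)$ solves
$$\dot\varphi=\Xi(R,\varphi):=\omega_0+\frac{f(R\cos\varphi)\cos\varphi}{\omega_0R}.\tag{8}$$
The function $\Xi$ is smooth up to $R=0$.

The period is $\int_0^{2\pi}d\varphi/\Xi(R_A(\varphi),\varphi)$. Hence the angular frequency is
$$\Theta(A)=\omega_0+\Big(\frac{f_0}{2\pi\omega_0}\int_0^{2\pi}\cos^{p+2}\varphi\,d\varphi\Big)A^p+O(A^{p+1}).\tag{9}$$
The coefficient of $A^p$ is nonzero because $p$ is even. The function $\varphi_A(t)-\Theta t$ is periodic, vanishes at $0$, and has derivative $O(A^p)$. So, uniformly in $t\in\mathbb R$,
$$y_A(t)=A\big(\cos\Theta t+o(1)\big).\tag{10}$$

### Step 2. High-frequency linear waves

Put $V(t)=f'(y_A(t))$. For any smooth positive function $k(t)$ and any $\omega>0$, the function $\phi=(\omega/k)^{1/2}\exp(i\int_0^tk)$ satisfies
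$$\ddot\phi+\big(k^2-k^{1/2}(k^{-1/2})''\big)\phi=0,\qquad \bar\phi\dot\phi-\phi\dot{\bar\phi}=2i\omega .\tag{11}$$
We use the classical WKB construction. Fix an integer $L\ge s+3$ and take
$$k=\omega\Big(1+\sum_{j=1}^L\omega^{-2j}k_j(t)\Big).$$
In the expansion of $k^2-k^{1/2}(k^{-1/2})''-\omega^2-V$, the coefficient of $\omega^{2-2j}$ is $2k_j$ plus a differential polynomial in $V,k_1,\dots,k_{j-1}$. Choose $k_1=V/2,k_2,\dots,k_L$ successively so that these coefficients vanish. The $k_j$ are differential polynomials in $V$, so they have the period of $y_A$. The remaining error is $O_L(\omega^{-2L})$.

Take $\omega=\omega_\xi$, with $|\xi|$ large depending on $s$. Let $\mu_\xi(A)$ be the mean of $k$ over a period, and write $\phi=e^{i\mu_\xi t}g_\xi(t)$. Then $g_\xi$ is periodic, $\mu_\xi$ is real and continuous in $A$, and both are even in $\xi$. For a real periodic function $r_\xi$,
$$g_\xi''+2i\mu_\xi g_\xi'+(\omega_\xi^2-\mu_\xi^2+V+r_\xi)g_\xi=0,\tag{12}$$
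$$|r_\xi|\le\omega_\xi^{-s-3},\qquad \|g_\xi-1\|_{C^2}\lesssim\omega_\xi^{-1},\qquad \mu_\xi=|\xi|^2+O(|\xi|^{-2}).\tag{13}$$

### Step 3. Tuning an exact resonance

By (9), the interval $I$ with endpoints $\Theta(\varepsilon/4)$ and $\Theta(\varepsilon/2)$ has length $\asymp\varepsilon^p$.

Let $q$ be the first continued fraction denominator of $\alpha$ exceeding $C\varepsilon^{-p}$, where $C$ is a large constant. Consecutive denominators satisfy $\operatorname{dist}(q_j\alpha,\mathbb Z)<1/q_{j+1}$, so (D) gives $q\le\varepsilon^{-p-o(1)}$. Every point of $\mathbb R/\mathbb Z$ is within $2/q$ of some $N\alpha$ with $q<N\le2q$. Hence there are integers $N,N'$ with
$$\varepsilon^{-p}\le N\le\varepsilon^{-p-o(1)}\tag{14}$$
such that $2\nu_2^{-2}(\alpha N-N')$ lies in the middle third of $I$. Set
$$\xi_1=\Big(\frac N{\nu_1},\frac1{\nu_2},0,\dots,0\Big),\qquad \xi_2=\Big(\frac1{\nu_1},-\frac{N'}{\nu_2},0,\dots,0\Big),\qquad \xi_3=\xi_1+\xi_2 .$$
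Then $\xi_1\cdot\xi_2=\nu_2^{-2}(\alpha N-N')$. By (13),
$$\mu_{\xi_3}-\mu_{\xi_1}-\mu_{\xi_2}-\Theta=2\xi_1\cdot\xi_2-\Theta(A)+O(\varepsilon^{2p}).$$
This has opposite signs at $A=\varepsilon/4$ and $A=\varepsilon/2$. By continuity, we can fix $A$ so that
$$\mu_{\xi_3}-\mu_{\xi_1}-\mu_{\xi_2}=\Theta.\tag{15}$$

We have $|\xi_1|\sim N/\nu_1$, $|\xi_2|\sim\sqrt\alpha\,N/\nu_1$ and $\xi_1\cdot\xi_2=O(1)$. With $B=\max(\langle\xi_1\rangle,\langle\xi_2\rangle)$, it follows that
$$\frac{\langle\xi_3\rangle}B\to\theta,\qquad |j\xi_1+l\xi_2|^2\asymp N^2(j^2+l^2).\tag{16}$$
Define
$$\rho=\frac\varepsilon{10}B^{-s-1},\qquad T_*=\zeta\,\frac{N^2}{\varepsilon^{p-1}\rho},\qquad \eta=\frac{N^4\rho^2}\varepsilon ,$$
where $\zeta=\zeta(\nu,f)\in(0,1)$ will be chosen small. By (14) and $s\ge6$,
$$T_*\lesssim_s\varepsilon^{-p}N^{s+3}\le\varepsilon^{-p(s+4)-o(1)},\qquad \eta T_*\le N^7\rho=o(1).\tag{17}$$

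### Step 4. The solution

We consider solutions with Fourier support in $\Gamma=\mathbb Z\xi_1+\mathbb Z\xi_2$. This property is preserved, by translation invariance and uniqueness. Write $\psi=y(t)+w(t,x)$, where $w$ has mean zero. For sequences on $\Gamma$, put
$$\|w\|^2=\sum_{j,l}(1+j^2+l^2)^2\,|w_{j\xi_1+l\xi_2}|^2 .$$
This is the norm of $H^2(\mathbb T^2)$ in the variables $(\xi_1\cdot x,\xi_2\cdot x)$. The algebra property, the embedding into $L^\infty$ and Moser's estimates therefore hold with constants independent of $N$.

Let $(R(t),\varphi(t))$ be the polar coordinates of $(y,\dot y)$ from Step 1. Define a corrected time $\vartheta(t)=\varphi_A^{-1}(\varphi(t))$. It absorbs the phase drift of the mean.

*From now on, $V$, $r_\xi$, $g_\xi$ and the derivatives of $g_\xi$ are evaluated at $\vartheta(t)$.* For $\xi\in\Gamma\setminus\{0\}$, set
$$c_\xi=\frac{e^{-i\mu_\xi t}}{2i\omega_\xi}\Big(\bar g_\xi\,\dot w_\xi+(i\mu_\xi\bar g_\xi-\bar g_\xi')\,w_\xi\Big).\tag{18}$$
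With $z_\xi=e^{i\mu_\xi t}c_\xi$, the Wronskian identity in (11) gives the inverse formulas
$$w_\xi=g_\xi z_\xi+\overline{g_\xi z_{-\xi}},\qquad \dot w_\xi=(g_\xi'+i\mu_\xi g_\xi)z_\xi+\overline{(g_\xi'+i\mu_\xi g_\xi)z_{-\xi}}.\tag{19}$$

Choose the initial data
$$y(0)=A,\qquad \dot y(0)=0,\qquad c_{\xi_1}(0)=c_{\xi_2}(0)=\rho,$$
with all other $c_\xi(0)$ equal to zero and $\vartheta(0)=0$. These data are real trigonometric polynomials. By (13) and (19),
$$\mathcal N_s(0)\le A+(4+o(1))\rho B^{s+1}\le\varepsilon .$$
Also $\|c(0)\|=\sqrt8\,\rho$.

We argue by continuity, on a subinterval of $[0,T_*]$ on which
$$\|c(t)\|\le4\rho,\qquad A/2\le R(t)\le2A.\tag{20}$$
There $\|w\|\lesssim\rho$, and $\psi$ is bounded in $L^\infty$. By Moser's estimate and Gronwall's lemma, the smooth solution continues to exist as long as (20) holds.

### Step 5. Control of the mean

The conserved total energy equals
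$$\mathcal E(y,\dot y)+\frac12\sum_{\xi\ne0}\big(|\dot w_\xi|^2+\omega_\xi^2|w_\xi|^2\big)+\int\big(F(y+w)-F(y)\big).$$
The sum is $O(N^4\rho^2)$, by (16), (19) and (20). The integral is $O(\rho^2)$, because $w$ has mean zero. So $\mathcal E$ changes by $O(N^4\rho^2)$. Since $\partial_R\mathcal E\asymp\varepsilon$,
$$R(t)=R_A(\varphi(t))+O(\eta).$$
In particular $R=A(1+o(1))$, which improves the second bound in (20).

The mean satisfies $\ddot y+\omega_0^2y+f(y)=O(\rho^2)$. As in (8), this gives
$$\dot\varphi=\Xi(R,\varphi)+O(\rho^2/\varepsilon)=\Xi(R_A(\varphi),\varphi)+O(\eta).$$
Using the definition of $\vartheta$ and (17), we conclude that
$$\dot\vartheta=1+O(\eta),\qquad \vartheta=t+o(1),\qquad y=y_A(\vartheta)+O(\eta).\tag{21}$$

### Step 6. Control of the oscillating part

For $\xi\in\Gamma\setminus\{0\}$, equation (2) reads
$$\ddot w_\xi+(\omega_\xi^2+V+r_\xi)w_\xi=-h_\xi,\qquad h_\xi=[f(y+w)]_\xi-(V+r_\xi)w_\xi .$$
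Differentiating (18) and using (12), we get the exact identity
$$\dot c_\xi=\frac{e^{-i\mu_\xi t}}{2i\omega_\xi}\Big(-\bar g_\xi h_\xi+(\dot\vartheta-1)\big(\bar g_\xi'\dot w_\xi+(i\mu_\xi\bar g_\xi'-\bar g_\xi'')w_\xi\big)\Big).$$
By (13), (19) and (21), the part containing $\dot\vartheta-1$ has norm $O(\eta\rho)$.

By (13), (14) and (16), we have $|r_\xi|\le\rho^2\le\eta$ on $\Gamma\setminus\{0\}$. Expand $f(y+w)$ to second order in $w$. The remainder has norm $O(\rho^3)$. By (21), replacing $y$ with $y_A(\vartheta)$ in the coefficients of $w$ and $w^2$ costs $O(\eta\rho)$. The linear term then cancels against $Vw_\xi$. Thus
$$\dot c_\xi=\frac{i\,e^{-i\mu_\xi t}\,\bar g_\xi}{4\omega_\xi}\,f''(y_A(\vartheta))\,(w^2)_\xi+\mathcal R_\xi,\qquad \|\mathcal R\|\lesssim\eta\rho.\tag{22}$$

The first term in (22) has norm $O(N^{-2}\varepsilon^{p-1}\rho^2)$. By the choice of $T_*$ and (17),
$$\|c(t)-c(0)\|\le\big(O(\zeta)+o(1)\big)\rho.\tag{23}$$
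For small $\zeta$, this improves the first bound in (20). So the solution exists, and (20)–(23) hold, on all of $[0,T_*]$.

### Step 7. Growth of the mode $\xi_3$

By (13), (19) and (23),
$$\Big\|w-2\rho\sum_{j=1,2}\cos(\xi_j\cdot x+\mu_{\xi_j}t)\Big\|\le\big(O(\zeta)+o(1)\big)\rho .$$
Consequently,
$$(w^2)_{\xi_3}=2\rho^2\Big(e^{i(\mu_{\xi_1}+\mu_{\xi_2})t}+O(\zeta)+o(1)\Big).$$
By (10) and (21),
$$f''(y_A(\vartheta))=p(p+1)f_0A^{p-1}\big(\cos^{p-1}\Theta t+o(1)\big).$$
Insert these two formulas in (22) and use the resonance (15):
$$\dot c_{\xi_3}=\frac{i\,p(p+1)f_0A^{p-1}\rho^2}{2\omega_{\xi_3}}\Big(e^{-i\Theta t}\cos^{p-1}\Theta t+O(\zeta)+o(1)\Big)+O(\eta\rho).$$
The periodic function $e^{-i\Theta t}\cos^{p-1}\Theta t$ has mean $\frac1{2\pi}\int_0^{2\pi}\cos^p\varphi\,d\varphi$, which is positive because $p$ is even. Fix $\zeta$ so small that the term $O(\zeta)$ is less than half of this mean. This choice does not depend on $s$.

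Since $T_*\to\infty$ and $\eta T_*\to0$, integration gives
$$|c_{\xi_3}(T_*)|\gtrsim\frac{\varepsilon^{p-1}\rho^2}{N^2}\,T_*=\zeta\rho .$$
By (13) and (18), $|c_{\xi_3}|\le|w_{\xi_3}|+\langle\xi_3\rangle^{-2}|\dot w_{\xi_3}|$ for small $\varepsilon$. Using (16), we obtain
$$\mathcal N_s(T_*)\ge\langle\xi_3\rangle^{s+1}|c_{\xi_3}(T_*)|\gtrsim\zeta\varepsilon\Big(\frac{\langle\xi_3\rangle}B\Big)^{s+1}\ge\zeta\,\theta^s\varepsilon .$$
Together with (17), this proves Theorem 2 and completes the proof of Theorem 3. ∎

## References

1. J. Bernier, R. Feola, B. Grébert, F. Iandoli, *Long-time existence for semi-linear beam equations on irrational tori*, arXiv:2011.02345.
2. D. Bambusi, R. Feola, R. Montalto, *Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori*, arXiv:2208.00413.
3. D. Bambusi, R. Feola, B. Langella, F. Monzani, *Almost global existence for some Hamiltonian PDEs on manifolds with globally integrable geodesic flow*, arXiv:2402.00521.
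4. D. Bambusi, J. Bernier, B. Grébert, R. Imekraz, *Almost global existence for Hamiltonian PDEs on compact manifolds*, arXiv:2502.17969.
5. R. Feola, J. E. Massetti, *Sub-exponential stability for the Beam equation*, arXiv:2207.09986.
6. B. Yu, Y. Li, *Almost global existence for ultra-differential Hamiltonian in $L^2$ space*, arXiv:2512.16332.
7. B. Yu, Y. Li, *Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle*, arXiv:2610.29307.
8. J. Bernier, B. Grébert, *Almost global existence for some nonlinear Schrödinger equations on $\mathbb T^d$ in low regularity*, arXiv:2203.05799.
9. J. Bourgain, *On growth of Sobolev norms in linear Schrödinger equations with smooth time dependent potential*, J. Anal. Math. 77 (1999).
10. M. Berti, A. Maspero, *Long time dynamics of Schrödinger and wave equations on flat tori*, J. Differential Equations 267 (2019).
11. J. Bernier, B. Grébert, T. Robert, *Dynamics of quintic nonlinear Schrödinger equations in $H^{2/5+}(\mathbb T)$*, arXiv:2305.05236.
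12. L. Biasco, J. E. Massetti, M. Procesi, *An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS*, Comm. Math. Phys. 375 (2020).
13. F. Giuliani, M. Guardia, *Sobolev norms explosion for the cubic NLS on irrational tori*, arXiv:2110.15845.
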